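\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of the Approximate Sum Capacity of the Y-Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian Y-channel is considered, in which three users exchange six private messages through a relay. For equal transmit powers, Chaaban, Sezgin, and Avestimehr determined its sum-capacity within 5/2 bits and a factor of 3, with smaller additive gaps at high power, for equal channel gains, and for restricted encoders. A short and self-contained proof of these results is given. Every upper bound follows from the converse for a point-to-point channel with feedback. The lower bounds use two users only, and a counting argument replaces the theory of nested lattices. The gap is then read off from a single parameter, with no division into power regimes. At every power, it is at most 3/2 bits and a factor of 3 in general, at most 1 bit and a factor of 2 for restricted encoders, and less than 1 bit for equal gains.
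\end{abstract}

\section{Introduction}
In multi-way communication, each user is both a sender and a receiver. The subject starts with Shannon's two-way channel \cite{Shannon}. When the two users are connected only through a relay, it pays to let the relay decode the sum of their codewords. This was shown with lattice codes in \cite{Wilson,Nam}. Larger groups of users, each multicasting one message, were treated in \cite{Gunduz}.

The Y-channel, introduced with multiple antennas in \cite{LeeLim}, has three users and a separate message for each ordered pair of them. Chaaban, Sezgin, and Avestimehr \cite{CSA11} studied the single-antenna case. Their main result, for equal powers at all nodes, is that the sum-capacity is determined
\begin{itemize}
\item within 5/2 bits and a factor of 3 in general, the additive estimate tending to 3/2 bits as the power grows,
\item within less than 1 bit if the channel gains are equal, and
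\item within 2 bits and a factor of 3 if the encoders ignore past received symbols, the additive estimate tending to 1 bit.
\end{itemize}
The proof combines cut-set bounds, a broadcast bound, three genie-aided bounds, a linear program for decode-and-forward, and nested lattice codes. It treats low and high power separately. The journal version \cite{CSA13} uses largely the same tools. It obtains 2 bits and a factor of 4 in general, and 1 bit in the two special cases. The whole capacity region was later approximated in \cite{CS13}.

In this paper, all three statements are derived from one chain of inequalities. Let $s$ be the signal-to-noise ratio of the second strongest user and let $\lambda=\frac12\log(1+2s)$. We show that the sum-capacities $C_r$ and $C_g$, for restricted and general encoders, satisfy
\begin{align}
\label{Chain}
\max\{\lambda,2\lambda-1\}\leq C_r\leq C_g\leq\min\{3\lambda,2\lambda+\tfrac12\},
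\end{align}
and that the upper bound drops to $2\lambda$ in both special cases.

Three things make the proof short. First, a code for the Y-channel contains two point-to-point codes with feedback, each carrying three of the messages. One textbook converse therefore gives all the upper bounds. Second, the same upper bound serves at low and high power, once it is compared with the two-user rate $\lambda$. The cut-set bounds, the broadcast bound, the linear program, and the case distinction all become unnecessary. Third, the sum of two codewords can be made decodable by counting grid points in balls, so no existence theorem for good lattices is needed. The only information-theoretic facts we assume are Fano's inequality, the maximum entropy property of the Gaussian law, and the random coding theorem for the AWGN channel \cite{CoverThomas}.

The individual bounds are not new. The upper bounds, and the grouping of messages behind them, are from \cite{CSA11}. Both two-user rates appear in \cite{Wilson}. Our contribution is the shorter derivation, together with the uniform gap of 3/2 bits that comes out of it.

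Section \ref{Model} fixes the model. Section \ref{Upper} contains the upper bounds, and Sections \ref{CDF} and \ref{FDF} the lower bounds. They are compared in Section \ref{Gap}. Restricted encoders are treated in Section \ref{Restricted}, and Section \ref{Summary} concludes. We write $x^n=(x_1,\dots,x_n)$ and $C(x)=\frac12\log(1+x)$, with logarithms to base 2.

\section{System Model}
\label{Model}
For distinct $j,k\in\{1,2,3\}$, user $j$ holds a message $m_{jk}$ of rate $R_{jk}$ for user $k$. The six messages are independent and uniform. All nodes are full-duplex. At time $i$, the relay and user $j$ receive
\begin{align}
Y_{ri}&=h_1X_{1i}+h_2X_{2i}+h_3X_{3i}+Z_{ri},\\
Y_{ji}&=h_jX_{ri}+Z_{ji}.
\end{align}
The noise variables are $\mathcal N(0,1)$, independent of each other and of the messages. The gains are real, and the users are numbered so that $h_1^2\geq h_2^2\geq h_3^2$. Each of the four nodes obeys the power constraint $\sum_{i=1}^n\mathbb E[X_i^2]\leq nP$.

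The relay's symbol $X_{ri}$ is a function of $Y_r^{i-1}$. For the users there are two options:
\begin{itemize}
\item[1)] General encoding: $X_{ji}$ is a function of user $j$'s two messages and of $Y_j^{i-1}$.
\item[2)] Restricted encoding: $X_{ji}$ is a function of user $j$'s two messages alone.
\end{itemize}
The decoder $g_j$ estimates the two messages addressed to user $j$ from $Y_j^n$ and that user's own messages. Rates are achievable if the average error probability can be made to vanish as $n\to\infty$. The supremum of $\sum_{j\neq k}R_{jk}$ over achievable rates is called $C_g$ under general encoding and $C_r$ under restricted encoding, so that $C_r\leq C_g$. We put
\begin{align}
s=h_2^2P,\qquad \lambda=C(2s).
\end{align}
We assume $s>0$, since otherwise users 2 and 3 are cut off and $C_g=0$.

\section{General Y-Channel: Upper Bounds}
\label{Upper}
Our only tool is the classical converse for the Gaussian channel with feedback \cite{CoverThomas}, in the following form.

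\begin{lemma}
\label{Feedback}
For each $n$, let $W$ be a uniform message of rate $R$, and let $S$ be independent of $W$. Let $T_i=A_i+N_i$, where $N_i\sim\mathcal N(0,1)$ is independent of $(W,S,T^{i-1},A_i)$ and $\sum_{i=1}^n\Var A_i\leq na$. If $W$ can be decoded from $(S,T^n)$ with vanishing error probability, then $R\leq C(a)$.
\end{lemma}
\begin{proof}
By Fano's inequality,
\begin{align*}
nR-o(n)&\leq I(W;T^n|S)=\sum_i I(W;T_i|S,T^{i-1})\\
&\leq\sum_i[h(T_i)-h(N_i)]\\
&\leq\sum_i C(\Var A_i)\leq nC(a).
\end{align*}
The last line uses the Gaussian entropy bound and the concavity of $C$.
\end{proof}

Take any sequence of codes with vanishing error probability, and divide the messages into
\begin{align*}
W=(m_{12},m_{13},m_{32}),\qquad W'=(m_{21},m_{23},m_{31}),
\end{align*}
with total rates $R_W$ and $R_{W'}$. Given $W'$ and $Y_2^n$, one can run $g_2$ and obtain $m_{12}$ and $m_{32}$. Both messages of user 3 are then available, so $g_3$ yields $m_{13}$ from $Y_3^n$. Exchanging users 1 and 2 exchanges $W$ and $W'$. Hence, with vanishing error probability,
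\begin{align}
\label{D1}
&W\text{ is decodable from }(W',Y_2^n,Y_3^n),\\
\label{D2}
&W'\text{ is decodable from }(W,Y_1^n,Y_3^n).
\end{align}
It remains to see that each pair of outputs amounts to one scalar channel.

\begin{lemma}
\label{Down}
$R_W\leq C((h_2^2+h_3^2)P)$ and $R_{W'}\leq C((h_1^2+h_3^2)P)$.
\end{lemma}
\begin{proof}
Let $\gamma^2=h_2^2+h_3^2$, and change coordinates orthogonally from $(Y_{2i},Y_{3i})$ to
\begin{align*}
T_i&=(h_2Y_{2i}+h_3Y_{3i})/\gamma=\gamma X_{ri}+N_i,\\
D_i&=(h_3Y_{2i}-h_2Y_{3i})/\gamma=(h_3Z_{2i}-h_2Z_{3i})/\gamma.
\end{align*}
Here $N_i$ and $D_i$ are independent $\mathcal N(0,1)$ variables formed from the noise at time $i$, whereas $X_{ri}$ and $T^{i-1}$ depend only on the messages and earlier noise. By \eqref{D1}, Lemma \ref{Feedback} applies with $S=(W',D^n)$ and $a=\gamma^2P$. The second bound follows from \eqref{D2} in the same way.
\end{proof}

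\begin{lemma}
\label{Up}
$R_{W'}\leq C((|h_2|+|h_3|)^2P)$.
\end{lemma}
\begin{proof}
Let $S=(W,Z_1^n,Z_3^n)$, $A_i=h_2X_{2i}+h_3X_{3i}$, and $T_i=A_i+Z_{ri}$. Then $(S,T^n)$ determines $Y_1^n$ and $Y_3^n$, by induction on time. Indeed, $Y_r^{i-1}$ gives $X_r^i$, and adding the known noise gives $Y_1^i$ and $Y_3^i$. Since $W$ contains both messages of user 1, this gives $X_{1i}$, and hence $Y_{ri}=T_i+h_1X_{1i}$.

By \eqref{D2}, $W'$ is decodable from $(S,T^n)$. The noise $Z_{ri}$ is independent of $(W',S,T^{i-1},A_i)$. Finally, $\sum_i\mathbb E[A_i^2]\leq n(|h_2|+|h_3|)^2P$ by the triangle inequality in $L^2$. Apply Lemma \ref{Feedback} to $W'$.
\end{proof}

Adding the bounds on $R_W$ and $R_{W'}$ gives the following.

\begin{theorem}
\label{UB}
The sum-capacity satisfies
\begin{align}
\label{UBexact}
C_g&\leq C((h_2^2+h_3^2)P)\nonumber\\
&\quad+C(\min\{h_1^2+h_3^2,(|h_2|+|h_3|)^2\}P).
\end{align}
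In particular, $C_g\leq\min\{3\lambda,2\lambda+\frac12\}$.
\end{theorem}
\begin{proof}
The right side of \eqref{UBexact} is at most $\lambda+C(4s)$. Now use $1+4s\leq(1+2s)^2$ and $1+4s\leq2(1+2s)$.
\end{proof}

\section{Lower Bound: Complete Decode and Forward}
\label{CDF}
In both of our schemes user 3 is silent, and $m_{12}$ and $m_{21}$ have a common rate $R$. The schemes share the following downlink, which is the usual broadcast to receivers with side information \cite{Tuncel}.

\begin{lemma}
\label{Forward}
Let $R<C(s)$. Suppose that users 1 and 2 have restricted encoders from whose signals the relay recovers, with vanishing error probability, a value $u(m_{12},m_{21})$ that is one-to-one in each argument. Then $C_r\geq2R$.
\end{lemma}
\begin{proof}
Choose $P'<P$ with $R<C(h_2^2P')$, and give each value of $u$ an independent $\mathcal N(0,P'I_n)$ codeword. In the next block, the relay sends the codeword of its estimate. If that codeword has energy above $nP$, an event of vanishing probability, it sends zero instead.

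For fixed $m_{12}$, the codewords of the values $u(m_{12},\cdot)$ form a random Gaussian codebook of rate $R$. As $R<C(h_1^2P')$, the random coding theorem shows that user 1 decodes $m_{21}$ with vanishing expected error probability. Likewise user 2 decodes $m_{12}$. Fix codewords for which the total error probability is at most its mean. Sending $B$ message pairs in $B+1$ blocks achieves the sum-rate $2RB/(B+1)$, and $B$ is arbitrary.
\end{proof}

\begin{theorem}
\label{LB1}
$C_r\geq\lambda$.
\end{theorem}
\begin{proof}
Each of the two users transmits during its own half of the block, with power $2P$. The relay decodes $u=(m_{12},m_{21})$ if $R<\frac12C(2s)=\lambda/2$. Since $\lambda/2\leq C(s)$, Lemma \ref{Forward} applies.
\end{proof}

\section{Lower Bound: Functional Decode and Forward}
\label{FDF}
At high power, the relay should decode only the sum of the two codewords. The rate in the next lemma is that of \cite{Wilson,Nam}.

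\begin{lemma}
\label{Sum}
Let $a>0$ and $0<R<\frac12\log(\frac12+a)$. For large $n$, there are two sets of $M=\lceil2^{nR}\rceil$ points each in the ball $\{x\in\mathbb R^n:\|x\|^2\leq na\}$ with the following property. If $V_1$ and $V_2$ are drawn independently and uniformly from these sets, and $Z\sim\mathcal N(0,I_n)$ is independent of them, then $V_1+V_2$ can be decoded from $V_1+V_2+Z$ with vanishing error probability.
\end{lemma}
\begin{proof}
An elementary proof is given in Appendix \ref{SumProof}.
\end{proof}

\begin{theorem}
\label{LB2}
$C_r\geq2\lambda-1$.
\end{theorem}
\begin{proof}
Note that $2\lambda-1=\log(\frac12+s)$, which we may assume positive. Take $a=s$ in Lemma \ref{Sum}. User $j\in\{1,2\}$ maps its message to $V_j$ and sends $V_j/h_j$, which has power at most $P$. The relay decodes $u=V_1+V_2$ for any $R<\frac12\log(\frac12+s)$. Such an $R$ is below $C(s)$, so Lemma \ref{Forward} applies.
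\end{proof}

\section{Bounding the Gap between the Upper and Lower Bounds}
\label{Gap}
Theorems \ref{UB}--\ref{LB2} together are \eqref{Chain}. Comparing $3\lambda$ with $\lambda$, and $2\lambda+\frac12$ with $2\lambda-1$, we obtain the main result.

\begin{theorem}
\label{Main}
Let $\underline C=\max\{\lambda,2\lambda-1\}$. For all channel gains and all $P$,
\begin{align}
\underline C\leq C_g\leq\min\{\underline C+\tfrac32,\ 3\underline C\}.
\end{align}
\end{theorem}

This contains the gap of 5/2 bits, the factor of 3, and the high-power estimate of 3/2 bits.

\begin{remark}
In \cite{CSA11}, the factor of 3 comes from the intermediate bound $C_g\leq2C(h_2^2P)+C(h_3^2P)$, which we neither use nor claim. Its derivation invokes the capacity of the Gaussian broadcast channel without feedback. General encoders give the relay feedback, and feedback can enlarge that capacity region \cite{Ozarow}. In \cite{CSA13}, a weaker cut-set bound takes its place, and the factor is 4. Theorem \ref{Main} shows that the factor of 3 does hold for general encoders.
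\end{remark}

\subsection{Gap for the Symmetric Y-Channel}
Let $h_1^2=h_2^2=h_3^2$. Then \eqref{UBexact} reads $C_g\leq2\lambda$, and Theorem \ref{LB2} already gives a gap of at most 1 bit. To make the inequality strict, let the three pairs of users take turns, as in \cite{CSA11}. Each user is silent a third of the time, and may use power $3P/2$ when active. Lemma \ref{Sum} with $a=3s/2$ and Lemma \ref{Forward} give
\begin{align*}
C_r\geq\min\{\log(\tfrac12+\tfrac32s),\log(1+s)\}>\log(\tfrac12+s).
\end{align*}
The last expression is $2\lambda-1$. Thus
\begin{align}
2\lambda-1<C_r\leq C_g\leq2\lambda.
\end{align}

\section{Upper Bound for the Restricted Y-Channel}
\label{Restricted}
Restricted encoding changes a single step of the converse.

\begin{theorem}
For all channel gains and all $P$,
\begin{align}
\underline C\leq C_r\leq2C((h_2^2+h_3^2)P)\leq\min\{\underline C+1,\ 2\underline C\}.
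\end{align}
\end{theorem}
\begin{proof}
Now $X_{2i}$ and $X_{3i}$ are independent, so in the proof of Lemma \ref{Up} we have $\sum_i\Var A_i\leq n(h_2^2+h_3^2)P$. Hence $R_{W'}\leq C((h_2^2+h_3^2)P)$. Lemma \ref{Down} gives the same bound for $R_W$. Their sum is at most $2\lambda$, which is at most both $\underline C+1$ and $2\underline C$. The lower bound is Theorems \ref{LB1} and \ref{LB2}.
\end{proof}

\section{Summary}
\label{Summary}
Each half of the six messages in the Y-channel can be decoded from one scalar Gaussian channel, given the other half and some of the noise. Serving only the two strongest users comes close to the resulting bound. With equal powers, this determines the sum-capacity within 3/2 bits and a factor of 3. The gap is at most 1 bit and a factor of 2 when the encoders are restricted, and less than 1 bit when the gains are equal.

\appendices
\section{Proof of Lemma \ref{Sum}}
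\label{SumProof}
The channel output narrows the sum down to a list, and an additive hash picks it out of the list. Additive hashing is the idea of \cite{KM}, and fixing the hash values to obtain codebooks is in the spirit of \cite{YAG}. The scaling by $\alpha$ comes from \cite{EZ,Wilson}, and the grid point count is used as in \cite{OE}. Related proofs are the one in \cite{Wilson} with codewords in a ball, which relies on the Minkowski--Hlawka theorem, and the typicality argument of \cite{Lim}.

\emph{The list.} Put $\alpha=2a/(1+2a)$, so that $a/\alpha=\frac12+a$. Fix $\delta>0$ so small that
\begin{align*}
\rho=\frac{\sqrt a-\delta}{\sqrt\alpha+2\delta}>2^R.
\end{align*}
Let $\mathcal B$ be the set of points of $\delta\mathbb Z^n$ within distance $\sqrt{na}$ of the origin. Let $\mathcal L(y)$ be the set of points of $\delta\mathbb Z^n$ within distance $\sqrt n(\sqrt\alpha+\delta)$ of $\alpha y$, and let $L=\max_y|\mathcal L(y)|$. The cubes of side $\delta$ centered on $\mathcal B$ cover a ball of radius $\sqrt n(\sqrt a-\delta)$. Those centered on $\mathcal L(y)$ lie in a ball of radius $\sqrt n(\sqrt\alpha+2\delta)$. Comparing volumes gives $|\mathcal B|\geq\rho^nL$.

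For now, draw $V_1$ and $V_2$ independently and uniformly from all of $\mathcal B$. Put $U=V_1+V_2$ and $Y=U+Z$. Since $\mathcal B$ is invariant under permutations and sign changes of coordinates, the coordinates of $V_j$ are centered and uncorrelated, with variance at most $a$. So $\langle V_1,V_2\rangle$ and $\langle U,Z\rangle$ have second moment $O(n)$. Expanding $\alpha Y-U=\alpha Z-(1-\alpha)(V_1+V_2)$ gives
\begin{align*}
\tfrac1n\|\alpha Y-U\|^2\leq\alpha^2+2a(1-\alpha)^2+o(1)=\alpha+o(1),
\end{align*}
where $o(1)$ tends to zero in probability. Hence $U\in\mathcal L(Y)$ with probability tending to 1.

\emph{The hash.} Draw $c$ uniformly from $[0,1)^n$, independently of everything else, and define
\begin{align*}
\phi(x)=\langle c,x/\delta\rangle\bmod1,\qquad x\in\delta\mathbb Z^n.
\end{align*}
This map is additive, and $\phi(x)$ is uniform on the circle $\mathbb R/\mathbb Z$ for each $x\neq0$. Divide the circle into $K=nL$ equal arcs, and let $J_j$ be the arc containing $\phi(V_j)$. A decoder that is told $c$, $J_1$, and $J_2$ outputs a point of $\mathcal L(Y)$ whose hash lies in $J_1+J_2$, if there is one. This arc has length $2/K$ and contains $\phi(U)$. So when $U\in\mathcal L(Y)$, an error requires some other $x\in\mathcal L(Y)$ with $\phi(x-U)$ within $2/K$ of zero. As $c$ is independent of $(U,Y)$, this has probability at most $4L/K=4/n$.

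\emph{The codebooks.} For each arc, split the points of $\mathcal B$ that hash into it, in lexicographic order, into full groups of $M$ points and at most one smaller group. The probability that $V_j$ lies in a smaller group is at most
\begin{align*}
KM/|\mathcal B|\leq nM\rho^{-n}\to0.
\end{align*}
Call it a failure if the decoder errs or if some $V_j$ lies in a smaller group. We have shown that failure has probability $\epsilon_n\to0$.

Some value of $c$ and of the two groups containing $V_1$ and $V_2$ therefore has conditional failure probability at most $\epsilon_n$. Once $\epsilon_n<1$, both of these groups are full. Under this conditioning, $V_1$ and $V_2$ are independent and uniform on their groups, and $Z$ is unaffected. Moreover $c$, $J_1$, and $J_2$ are constants, so the decoder uses $Y$ alone. The two groups are the required sets. \hfill$\square$

\end{document}
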